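# A short proof of the initial trace theorem for $\partial_tu-\Delta u+t^\alpha u^q=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\alpha>-1$ and $1<q<1+2(1+\alpha)/N$, the initial trace is a bijection between the nonnegative solutions of $\partial_tu-\Delta u+t^\alpha u^q=0$ in $\mathbb R^N\times(0,\infty)$ and the outer regular Borel measures on $\mathbb R^N$. We prove this theorem of Marcus–Véron ($\alpha=0$) and Al Sayed–Véron using explicit barriers and the maximum principle. The same argument gives minimal and maximal solutions in domains. There, uniqueness needs a condition on $\partial\Omega\times\{0\}$, and we determine exactly when that condition can be dropped.

## 1. The theorem

Throughout, $\alpha>-1$ and $1<q<1+2(1+\alpha)/N$. The set $\Omega\subset\mathbb R^N$ is open, with compact and possibly empty $C^2$ boundary. For $0<T\le\infty$, a *solution* is a nonnegative function $u\in C^{2,1}(\Omega\times(0,T))\cap C(\overline\Omega\times(0,T))$ such that

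$$\partial_tu-\Delta u+t^\alpha u^q=0\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T).\tag{1}$$

No growth condition is imposed. We write $u(t)=u(\cdot,t)$.

Let $S\subset\Omega$ be relatively closed and let $\mu$ be a nonnegative Radon measure on $\Omega\setminus S$. We write $\operatorname{tr}u=(S,\mu)$ if, as $t\to0$,

$$\int_Uu(t)\,dx\to\infty\quad\text{for every open }U\subset\Omega\text{ meeting }S,$$

$$\int u(t)\zeta\,dx\to\int\zeta\,d\mu\quad\text{for every }\zeta\in C_c(\Omega\setminus S).$$

Such pairs correspond bijectively to outer regular Borel measures: the measure is $\mu$ on sets that miss $S$ and is infinite on all other sets. The order of measures, $(S',\mu')\le(S,\mu)$, means that $S'\subset S$ and $\mu'\le\mu$ on $\Omega\setminus S$.

Put $\rho=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)\}$ on $\Omega$. We use one condition on the data and one on the solution:

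$$\inf_S\rho>0,\qquad \int_{\{\rho<\varepsilon\}}\rho\,d\mu<\infty\ \text{ for some }\varepsilon>0;\tag{H}$$

$$\lim_{\varepsilon\to0}\ \liminf_{t\to0}\int_{\{\rho<\varepsilon\}}u(t)\rho\,dx=0.\tag{N}$$

Condition (N) says that no initial mass sits on $\partial\Omega$. Both conditions hold automatically if $\Omega=\mathbb R^N$, where $\rho\equiv1$.

**Theorem.**

* **(a)** Every solution has a unique trace.
* **(b)** For every pair $(S,\mu)$ there are a minimal solution $\underline u$ and a maximal solution $\overline u$ with that trace.
* **(c)** If $\Omega=\mathbb R^N$, then $\underline u=\overline u$, so the trace is a bijection onto the outer regular Borel measures. Moreover $u\le v$ if and only if $\operatorname{tr}u\le\operatorname{tr}v$.
* **(d)** Let $\partial\Omega\ne\emptyset$ and assume (H). Then $\underline u$ is the one and only solution with trace $(S,\mu)$ that satisfies (N). Moreover $\underline u=\overline u$ if and only if $q\ge2+\alpha$.

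### Previous results

The bijection is due to Le Gall [6] for $N=1$, $q=2$, $\alpha=0$, and to Marcus and Véron [8] for $\alpha=0$. Time-dependent absorption was studied in [9]. The result for all $\alpha>-1$ is the main theorem (Theorem E) of Al Sayed and Véron [1].

The proof in [1], which extends that of [8], is the only one I know in this generality. It uses:

1. well-posedness and stability for measure data;
2. the very singular solution (see [2]) and a one-dimensional self-similar barrier, with the asymptotics of both profiles;
3. the parabolic Harnack inequality, which is also the tool in the later fractional theory [3];
4. approximations of $\underline u$ and $\overline u$ with several parameters, and a reduction to $\mu=0$;
5. an estimate $\overline u\le C\underline u$, followed by the construction of a solution contradicting minimality.

### What is new

The proof below needs none of these five ingredients. Two short lemmas give the trace and both extremal solutions. Uniqueness follows by applying the maximum principle directly to $u(1-v/u)_+^p$, for large $p$. Parts (a)–(c) are proved completely in Sections 2–4.

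Part (d) includes a correction. Theorem E of [1] asserts $\underline u=\overline u$ whenever $S$ stays away from $\partial\Omega$ and $\mu$ is bounded near $\partial\Omega$. With the trace defined as above and in [1], this fails if $\partial\Omega\neq\emptyset$ and $q<2+\alpha$, an inequality that always holds when $N\ge2$. We prove the assertion as stated in every case where it is true, and we prove uniqueness under (N) in all cases. The obstruction, initial mass on $\partial\Omega$, is known for the heat equation [5] and for $\alpha=0$ [10].

Several ideas are borrowed. That uniqueness should come from two-sided power bounds near $S$ is from [8]. Constructing traces by barriers appears in [1, 12]. Multiplying a caloric function by a function of time is a classical device; compare [14]. The convexity computation in Section 4 is the one behind relative entropy inequalities [11].

## 2. Two lemmas

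Put

$$L=\partial_t-\Delta,\qquad\gamma=\frac1{q-1},\qquad\beta=(1+\alpha)\gamma,\qquad c=\beta^\gamma,\qquad\kappa=\beta-\frac N2.$$

The hypothesis on $q$ says exactly that $\kappa>0$. Let $P_t$ be the Dirichlet heat semigroup of $\Omega$, $G$ its kernel, and $E$ the Gaussian kernel. Thus $0\le G(x,y,t)\le E(x-y,t)\le t^{-N/2}$.

We use the following textbook facts [4, 7].

* The comparison principle holds for sub- and supersolutions that are bounded on $\Omega\times[s,t]$, where $s>0$.
* Problem (1) is solvable from bounded nonnegative Borel data at a time $s>0$, attained in $L^1_{\rm loc}$. Interior estimates make bounded families of solutions locally precompact.
* The boundary Lipschitz estimate for the heat equation gives

$$P_t\rho\le C\rho\quad(0<t\le1),\qquad G(x,y,t)\le C_{t_0}\,\rho(y)\quad(t\ge t_0>0).\tag{2}$$

The estimates (2) are trivial in $\mathbb R^N$.

Subsolutions of (1) will always be nonnegative, continuous up to $\partial\Omega$ and zero there. Call a function $z\ge0$ *subcaloric* if it is continuous up to $\partial\Omega$ and zero there, is bounded on compact time intervals, and satisfies $Lz\le0$ classically on $\{z>0\}$. The maximum principle then gives $z(t)\le P_{t-s}z(s)$.

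**The universal bound.** Every subsolution satisfies the standard estimate

$$u\le c\,t^{-\beta}.\tag{3}$$

Indeed, fix $0<s<t_1$. For a large constant $C$ independent of $R$, both terms of

$$c\,(t^{1+\alpha}-s^{1+\alpha})^{-\gamma}+CR^{2\gamma}(R^2-|x|^2)^{-2\gamma}$$

are supersolutions in $B_R\times(s,t_1]$. Their sum is a supersolution that is infinite on the parabolic boundary, so it dominates $u$. Let $R\to\infty$ and then $s\to0$.

By (3), each solution extends uniquely to all positive times, so we take $T=\infty$. Also $t^\alpha u^{q-1}\le\beta/t$. Hence a solution satisfies $L(t^\beta u)\ge0$, and

$$u(t)\ge(s/t)^\beta P_{t-s}u(s)\qquad(0<s<t).\tag{4}$$

**Lemma 1 (upper bound).** Let $M,m,s>0$. Suppose that $z$ is subcaloric and $z\le Mt^{-m}$ for $s\le t\le\tau$. For any ball $B=B_r(a)\subset\mathbb R^N$ put

$$H_B(x,t)=Mt^{-m}\exp\Big(K-\frac{r^2-|x-a|^2}{r\sqrt t}\Big),\qquad K=2m+4N+8.$$

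Then $z(t)\le P_{t-s}(\mathbf 1_Bz(s))+H_B(t)$ for $s<t\le\tau$.

*Proof.* Let $\psi=(r^2-|x-a|^2)/r$. At a point where $z>H_B$ we have $r\ge\psi>K\sqrt t$. So at that point $x\in B$, $|\nabla\psi|\le2$, $\sqrt t\,\Delta\psi\ge-2N$, and

$$\frac{t\,LH_B}{H_B}=-m+\frac{\psi}{2\sqrt t}+\sqrt t\,\Delta\psi-|\nabla\psi|^2\ge-m+\frac K2-2N-4=0.$$

Thus $(z-H_B)_+$ is subcaloric. At time $s$ it is at most $\mathbf 1_Bz(s)$. ∎

Note that $H_B(t)\to0$ locally uniformly in $B$ as $t\to0$. Unless stated otherwise, we take $M=c$ and $m=\beta$.

If the hypotheses of Lemma 1 hold for $0<t\le\tau$, we may evaluate at the centre of the ball and let $s\to0$. By (2), this gives

$$\liminf_{s\to0}\int_{B_r(x)\cap\Omega}z(s)\rho\,dy=0\quad\Longrightarrow\quad z(x,t)\le Mt^{-m}e^{K-r/\sqrt t}\quad(0<t\le\tau).\tag{5}$$

For lower bounds, let $h$ solve the Dirichlet heat equation, with $0\le h\le b(t)$ for $t>t_0\ge0$. Provided the integral converges, set

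$$\theta(t)=\Big(1+(q-1)\int_{t_0}^t\xi^\alpha b(\xi)^{q-1}\,d\xi\Big)^{-\gamma}.\tag{6}$$

Then $\theta'=-t^\alpha b^{q-1}\theta^q$, so $\theta h$ is a subsolution of (1).

In particular, let $\lambda\geq0$ be a measure of finite mass $k$ with compact support in $\Omega$. Take $h=P_t\lambda$, $b=kt^{-N/2}$ and $t_0=0$. The integral converges because $\kappa>0$, and we obtain the subsolution

$$\ell_\lambda(t)=\theta_k(t)P_t\lambda,\qquad\theta_k(t)=\big(1+\kappa^{-1}(kt^\kappa)^{q-1}\big)^{-\gamma}.$$

Here $\theta_k(t)\to1$ as $t\to0$, and $k\theta_k(t)\to\kappa^\gamma t^{-\kappa}$ as $k\to\infty$.

**Lemma 2 (lower bound).** Let $u$ be a solution and let $s_j\to0$. Suppose that the functions $0\le f_j\le u(s_j)$ are supported in a fixed compact subset of $\Omega$ and converge weakly to a measure $\lambda$. Then $u\ge\ell_\lambda$.

*Proof.* Fix $\eta>1$. Put $h_j(t)=P_{t-s_j}f_j$ and $k_j=\int f_j$, so that $k_j\to k=\lambda(\Omega)$. Let $\vartheta_j$ be given by (6) with $t_0=\eta s_j$ and $b(t)=k_j(t-s_j)^{-N/2}$.

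By (4), $u\ge\eta^{-\beta}h_j$ at time $\eta s_j$. Since $\eta^{-\beta}\vartheta_jh_j$ is a subsolution,

$$u\ge\eta^{-\beta}\vartheta_jh_j\qquad\text{for }t\ge\eta s_j.$$

In the integral defining $\vartheta_j$ we have $\xi-s_j\ge(1-1/\eta)\xi$. Dominated convergence therefore gives $\vartheta_j\to\theta_k$. Also $h_j(t)\to P_t\lambda$ pointwise. Let $j\to\infty$ and then $\eta\to1$. ∎

## 3. Traces and extremal solutions

**Proof of (a).** Let $S$ be the set of $a\in\Omega$ such that $\int_Uu(t)\,dx\to\infty$ for every neighbourhood $U$ of $a$. This set is relatively closed.

If $a\in\Omega\setminus S$, there are a ball $B\Subset\Omega$ about $a$ and times $s_j\to0$ such that $\mathbf 1_Bu(s_j)$ converges weakly to a measure $\lambda$ of finite mass $k$. The two lemmas give

$$\theta_k(t)P_t\lambda\le u(t)\le P_t\lambda+H_B(t).$$

Hence $\int u(t)\zeta\,dx\to\int\zeta\,d\lambda$ for all $\zeta\in C_c(B)$. A partition of unity now defines $\mu$ on $\Omega\setminus S$. Uniqueness of the pair is immediate from the definition. ∎

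**Proof of (b).** Fix $(S,\mu)$. A *cutoff* is a function $\zeta\in C_c(\Omega\setminus S)$ with $0\le\zeta\le1$. For a ball $B$, write $B\prec\zeta$ if $\zeta=1$ near $\overline B$.

Let $\Lambda$ consist of the measures $\zeta\mu$, with $\zeta$ a cutoff, and $k\delta_a$, with $a\in S$ and $k>0$. Define the semicontinuous functions

$$\ell=\sup_{\lambda\in\Lambda}\ell_\lambda,\qquad W(t)=\min\Big\{ct^{-\beta},\ \inf_{B\prec\zeta}\big(P_t(\zeta\mu)+H_B(t)\big)\Big\},$$

where the infimum is over balls and cutoffs. By (3) and Lemma 1 with $s\to0$, we have:

$$\text{if a subsolution }z\text{ tends weakly on }\Omega\setminus S\text{ to a measure}\le\mu\text{ as }t\to0,\text{ then }z\le W.\tag{7}$$

Applying this to each $\ell_\lambda$ shows that $\ell\le W$. Next, for a solution $u$,

$$\operatorname{tr}u=(S,\mu)\quad\Longleftrightarrow\quad\ell\le u\le W.\tag{8}$$

To see this, suppose first that $\operatorname{tr}u=(S,\mu)$. Then $u\le W$ by (7). Lemma 2 with $f_j=\zeta u(s_j)$ gives $u\ge\ell_{\zeta\mu}$. For $a\in S$, choose $s_j\to0$ with $\int_{B_{1/j}(a)}u(s_j)\ge k$, and let $f_j$ be the multiple of $\mathbf 1_{B_{1/j}(a)}u(s_j)$ that has mass $k$. Lemma 2 gives $u\ge\ell_{k\delta_a}$.

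Conversely, suppose $\ell\le u\le W$. If $U$ is open and contains $a\in S$, then $u\ge\ell_{k\delta_a}$ gives $\liminf_{t\to0}\int_Uu(t)\ge k$ for every $k$. If $B\prec\zeta$, then $\ell_{\zeta\mu}\le u\le P_t(\zeta\mu)+H_B$, so $u(t)\to\mu$ weakly in $B$. This proves (8).

Now let $F$ be either $\ell$ or $W$. Let $u^s$ solve (1) for $t>s$ with $u^s(s)=F(s)$. By comparison, $\ell\le u^s\le ct^{-\beta}$. Given $B\prec\zeta$, choose $B'\prec\zeta$ containing $\overline B$. Lemma 1, applied from initial times decreasing to $s$, gives

$$u^s(t)\le P_{t-s}(\mathbf 1_BF(s))+H_B(t)\le P_t(\zeta\mu)+\sup_BH_{B'}(s)+H_B(t).\tag{9}$$

The supremum tends to $0$ with $s$.

Along some sequence $s\to0$, the functions $u^s$ converge locally to a function $u$ satisfying the equation. It vanishes continuously on $\partial\Omega$, because $u^s(t)\le ct_0^{-\beta}P_{t-t_0}1$ for $s<t_0<t$. By (9), $\ell\le u\le W$, so $u$ has trace $(S,\mu)$.

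If $v$ is any solution with this trace, then $\ell(s)\le v(s)\le W(s)$ by (8). By comparison, the limit obtained from $F=\ell$ lies below $v$, and the limit obtained from $F=W$ lies above $v$. These limits are $\underline u$ and $\overline u$. ∎

## 4. Comparison

**Proposition.** Let $u,v$ be solutions with $\operatorname{tr}u\le\operatorname{tr}v=(S,\mu)$. Assume that $\inf_S\rho>0$ and that $u$ satisfies (N). Then $u\le v$.

*Proof.* By (7) and (8), $u\le W$ and $v\ge\ell$. Fix $m=\beta+1$, and let $K$ be the corresponding constant of Lemma 1.

*Step 1: away from $S$.* Let $w=(u-v)_+$. For $B\prec\zeta$ and $k=\int\zeta\,d\mu$,

$$w(t)\le(1-\theta_k(t))P_t(\zeta\mu)+H_B(t),$$

with $H_B$ as in the definition of $W$. Hence $w(t)\to0$ in $L^1_{\rm loc}(\Omega\setminus S)$. Together with $w\le u$ and (N), this gives

$$\liminf_{s\to0}\int_{B\cap\Omega}w(s)\rho\,dx=0\qquad\text{for every ball with }\overline B\cap S=\emptyset.\tag{10}$$

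*Step 2: near $S$.* Letting $k\to\infty$ in $v\ge\ell_{k\delta_a}$ gives

$$v(x,t)\ge\kappa^\gamma t^{-\kappa}G(x,a,t)\qquad(a\in S).$$

By the maximum principle, $G(x,a,t)\ge E(x-a,t)-C\rho(a)^{-N}$. So there are $c_0,\tau>0$ such that

$$v\ge c_0t^{-\beta}\quad\text{on}\quad D=\{(x,t):0<t\le\tau,\ \operatorname{dist}(x,S)\le(K+1)\sqrt t\,\}.\tag{11}$$

*Step 3: amplifying the absorption.* Let $p\ge2$ and $\phi(\sigma)=(1-\sigma)^p$. On $\{u>v\}$ put $\sigma=v/u$ and $z=u\,\phi(\sigma)$. Elsewhere put $z=0$. Then $0\le z\le w$, and $z$ is continuous. On $\{z>0\}$,

$$Lz=(\phi-\sigma\phi')Lu+\phi'Lv-u\phi''|\nabla\sigma|^2\le-t^\alpha u^{q-1}\Big(1+p\,\sigma\,\frac{1-\sigma^{q-1}}{1-\sigma}\Big)z.$$

In particular $z$ is subcaloric. On $D\cap\{z>0\}$, (3) and (11) give

$$\sigma\ge c_0/c,\qquad t^\alpha u^{q-1}\ge c_0^{q-1}/t.$$

Also $(1-\sigma^{q-1})/(1-\sigma)\ge\min\{1,q-1\}$. Since $D$ and $c_0$ do not depend on $p$, we can fix $p$ so large that

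$$L(t^mz)\le0\qquad\text{on }D\cap\{z>0\}.\tag{12}$$

*Step 4: the maximum principle.* Put $Z=t^mz$ and $M=\sup_{\Omega\times(0,\tau]}Z$. By (3), $Z\le ct$, so $M$ is finite. Suppose that $M>0$.

If $t\le\tau$ and $(x,t)\notin D$, the closed ball of radius $r=(K+1)\sqrt t$ about $x$ misses $S$. Then (10) and (5) give $Z(x,t)\le M/e$.

Therefore, by (12), $(Z-M/e)_+$ is subcaloric for $0<t\le\tau$. It is at most $cs$ at time $s$, hence at all times in $[s,\tau]$. Letting $s\to0$ gives $M\le M/e$, a contradiction.

So $u\le v$ for $t\le\tau$, and then for all $t$ by ordinary comparison. ∎

**Proof of (c).** In $\mathbb R^N$ the proposition says that $\operatorname{tr}u\le\operatorname{tr}v$ implies $u\le v$. The converse is clear. The trace is therefore injective, and it is surjective by (b). ∎

## 5. The boundary: proof of (d)

Assume that $\partial\Omega\ne\emptyset$ and that (H) holds.

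### Existence and uniqueness under (N)

By the proposition, at most one solution with trace $(S,\mu)$ satisfies (N). We show that $\underline u$ does.

Choose $\zeta\in C_c(\mathbb R^N\setminus S)$ with $0\le\zeta\le1$, $\zeta=1$ near $\partial\Omega$, and $\int\rho\zeta\,d\mu<\infty$. By (2), $P_t(\zeta\mu)$ is finite. For $B\prec\zeta$ and $\lambda\in\Lambda$, Lemma 1 gives

$$\ell_\lambda\le P_t(\zeta\lambda)+H_B\le P_t(\zeta\mu)+H_B.$$

So (9) holds for these balls too when $F=\ell$. Covering $\partial\Omega$ by finitely many of them, we get $\underline u(t)\le P_t(\zeta\mu)+o(1)$ as $t\to0$, uniformly near $\partial\Omega$.

By (2), $P_t(\rho\mathbf 1_{\{\rho<\varepsilon\}})\le C\rho$ for $t\le1$, and the left side tends to $0$ on $\{\rho>\varepsilon\}$ as $t\to0$. The symmetry of $G$ and dominated convergence now give, for small $\varepsilon$,

$$\limsup_{t\to0}\int_{\{\rho<\varepsilon\}}\underline u(t)\rho\,dx\le C\int_{\{\rho\le\varepsilon\}}\rho\,d\mu.\tag{13}$$

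The right side tends to $0$ with $\varepsilon$, so $\underline u$ satisfies (N).

It remains to decide when (N) can be dropped.

### If $q<2+\alpha$, then $\overline u\ne\underline u$

Let $h=-\partial_tP_t1$. This is a nonnegative solution of the Dirichlet heat equation, and it is not identically zero for $0<t\le1$. It tends to $0$ locally uniformly in $\Omega$ as $t\to0$, because $P_t1$, extended by $1$ to $t\le0$, is caloric and hence smooth in $\Omega\times\mathbb R$.

The Dirichlet heat semigroup of any open set is holomorphic on $L^1$ [13]. By duality, $h\le b(t):=C\max\{1,1/t\}$. (On a half-line, $h$ is simply a multiple of $xt^{-3/2}e^{-x^2/4t}$.)

Since $q<2+\alpha$, the integral in (6) converges with $t_0=0$. The subsolution $\theta h$ satisfies $\theta h\le W$ by (7). Hence $\theta h\le\overline u$, by the construction of $\overline u$.

If $\overline u=\underline u$, then $h$ satisfies (N), since $\theta(t)\to1$ as $t\to0$. Then (5) applies to $h$, with $m=\tau=1$, for every radius $r$. Letting $r\to\infty$ gives $h=0$ for $t\le1$, a contradiction.

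### If $q\ge2+\alpha$, then $\overline u=\underline u$

Now $N/2<\beta\le1$, so $N=1$. The difference $w=\overline u-\underline u$ is a subsolution of (1). It tends to $0$ in $L^1_{\rm loc}(\Omega\setminus S)$, as in Step 1 of Section 4.

Fix $r>0$ so small that $\{\rho<4r\}$ misses $S$ and consists of finitely many intervals on which $\rho$ is affine. Applying (5) with radius $\rho(x)/2$ gives $w\le Ct^{-1}e^{-\rho/(2\sqrt t)}$ for $\rho<2r$ and $t\le1$. Thus

$$\int_{\{R\sqrt t\le\rho<2r\}}w(t)\rho\,dx\le Ce^{-R/4}\qquad(R\ge0,\ t\le1).\tag{14}$$

Let $U=\{\rho<r\}$ and $J(t)=\int_Uw(t)^q\rho\,dx$. Take a smooth $\varphi$ with $0\le\varphi\le\rho$, equal to $\rho$ on $U$ and zero where $\rho\ge2r$. For $t\le1$,

$$\frac d{dt}\int w\varphi\,dx+t^\alpha J(t)\le\int w\varphi''\,dx\le C.$$

By (14) with $R=0$, $\int w\varphi\,dx$ is bounded, so $\int_0^1t^\alpha J\,dt<\infty$. Since $q-1\ge1+\alpha$, it follows that $\liminf_{t\to0}t^{q-1}J(t)=0$.

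Hölder's inequality on $U\cap\{\rho<R\sqrt t\}$, together with (14), gives

$$\int_Uw(t)\rho\,dx\le C_R\big(t^{q-1}J(t)\big)^{1/q}+Ce^{-R/4}.$$

Hence $\liminf_{t\to0}\int_Uw(t)\rho\,dx=0$. With (13), this shows that $\overline u$ satisfies (N), so $\overline u=\underline u$. The theorem is proved. ∎

## 6. Traces for general absorption

Lemma 1 also gives the general trace theorem of [1] (Theorem A there). Consider $Lu+g(x,t,u)=0$ in any open set $\Omega$, with no boundary condition. Assume that $g$ is continuous, and is nonnegative and nondecreasing in $u\ge0$. Assume also the barrier condition of [1]: every sufficiently small ball $B'$ about any point carries a positive supersolution $V\in C(B'\times[0,T))$ that blows up on $\partial B'$, locally uniformly in $t>0$.

*Then every nonnegative classical solution has a trace.*

Define $S$ as in the proof of (a), and let $a\in\Omega\setminus S$. Choose such a ball $B'\Subset\Omega$ about $a$ and times $s_j\to0$ for which $\mathbf 1_{B'}u(s_j)$ converges weakly to a finite measure $\lambda'$. Comparing $u$ with the supersolutions $V+E(t-s_j)*(\mathbf 1_{B'}u(s_j))$ gives $u\le V+E(t)*\lambda'$ in $B'$. So on a smaller concentric ball $B$, for small $t$, the mass of $u(t)$ is bounded and $u\le Mt^{-N/2}$.

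The proof of Lemma 1 uses $z$ only on $\overline B$, if $(z-H_B)_+$ is extended by zero. Hence every weak cluster point $\lambda$ of $\mathbf 1_Bu(s)$ as $s\to0$ satisfies $u(t)\le E(t)*\lambda+H_B(t)$ in $B$, with $m=N/2$. Every other cluster point is therefore at most $\lambda$ on $B$. By symmetry they all agree on $B$, and the trace exists.
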